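# A decomposition theorem for Zuckerman functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the derived Zuckerman functors from $(\mathfrak g,T)$-modules to $(\mathfrak g,K)$-modules take irreducible admissible modules to semisimple modules when the reductive groups $T\subset K$ have the same rank. In this case the equivariant Zuckerman functor of such a module is the direct sum of its cohomology modules. For arbitrary ranks the Loewy length is at most $\operatorname{rank}K-\operatorname{rank}T+1$. These results hold for all irreducible holonomic modules which are locally finite over the center of $\mathcal U(\mathfrak k)$, and in this generality the bound is sharp. We assume neither unitarity nor the existence of highest weights.

## Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra and $(\mathfrak g,K)$ a Harish-Chandra pair, with $K$ connected and reductive. Let $T$ be a closed connected reductive subgroup of $K$. The derived Zuckerman functors $R^p\Gamma_{K,T}$ turn $(\mathfrak g,T)$-modules into $(\mathfrak g,K)$-modules. A basic question is what they do to irreducible modules. Even semisimplicity can be lost: reducible principal series of $SL(2,\mathbb C)$ arise in this way from irreducible highest weight modules.

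Semisimplicity has been known in two situations. In the first, a Borel subgroup of $K$ acts on the module. The Zuckerman functor is then a direct image along a projective morphism, and the decomposition theorem of [BBD], or its extension by Mochizuki [Mo1], applies. This case is already deep. For a root subgroup $SL(2)$ it contains Vogan's semisimplicity conjecture for highest weight modules, which is equivalent to the Kazhdan-Lusztig conjecture [Vo]. The modules whose semisimplicity was conjectured by Penkov and Zuckerman in [PZ, §7] are also of this kind. In the second situation one proves that the resulting module is unitary, as in [EPWW] and in Wallach's transfer between real forms [Wa]. Beyond these cases, the general result we know of is finiteness of length, with uniform bounds, due to Kitagawa [Ki].

The difficulty is visible in Pandžić's formula for the equivariant Zuckerman functor $\Gamma^{eq}_{K,T}$ [P], and in its localization [MP], [Kt]. The functor is a direct image along a morphism with the affine fiber $T\backslash K$. Such direct images do not usually preserve semisimplicity.

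We show that a decomposition theorem holds nevertheless. Put
$$n=\dim T\backslash K,\qquad r=\operatorname{rank}K-\operatorname{rank}T.$$
Let $V$ be an irreducible holonomic $(\mathfrak g,T)$-module on which the center $\mathcal Z(\mathfrak k)$ of $\mathcal U(\mathfrak k)$ acts locally finitely. For example, $V$ can be any irreducible $(\mathfrak g,T)$-module with finite $T$-multiplicities. The main result, 3.3.1, says that each $R^p\Gamma_{K,T}(V)$ has a filtration with at most $r+1$ semisimple layers. The same layers occur in the opposite order in degree $n-p$. If $r=0$, all these modules are therefore semisimple, and moreover
$$\Gamma^{eq}_{K,T}(V)\cong\bigoplus_p R^p\Gamma_{K,T}(V)[-p]$$
in the equivariant derived category. The infinitesimal character is arbitrary, and $V$ may have irregular singularities.

The proof compares the two direct images along $T\backslash K$. There is a canonical morphism from the ordinary direct image to the shifted direct image with compact supports. It goes in the direction opposite to the usual one, and it comes from the top cohomology class of $T\backslash K$. We show that it is an isomorphism on $\mathcal Z(\mathfrak k)$-finite modules. One direct image has weights bounded below and the other has weights bounded above. The top class has degree $n$ and weight $n+r$, so the two bounds differ by $r$.

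Several ingredients have antecedents. The isomorphism is a $\mathcal D$-module counterpart of Zuckerman's duality theorem [EW], [KV]. It is also related to the study of averaging for sheaves with nilpotent characteristic variety in [MV]. Deducing purity from an isomorphism between two functors with opposite weight estimates is a familiar device; see [Br]. The theory of weights which we use is Mochizuki's [Mo2].

In §1 we prove a vanishing theorem for $\mathcal Z(\mathfrak k)$-finite modules and recall the equivariant Zuckerman functor. In §2 we compare the direct images and estimate their weights. §3 contains the decomposition theorem, its applications, and examples. One application is that, for $r=0$, Wallach's transfer of a discretely decomposable irreducible Harish-Chandra module is always completely reducible. The examples show that $\mathcal Z(\mathfrak k)$-finiteness cannot be dropped and that the bound $r+1$ is attained for every $r$.

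## 1. Modules finite over the center

The groups $T\subset K$ and the numbers $n$ and $r$ are as above. We write $R(X)$ for the regular functions on a variety $X$. If $X$ is smooth and affine, we write $D(X)$ for its algebra of differential operators, and we identify $\mathcal D$-modules on $X$ with $D(X)$-modules.

### 1.1. A vanishing theorem

Let $(\mathcal A,K)$ be a Harish-Chandra pair in the sense of [P, 1.1]. Thus $K$ acts algebraically on the associative algebra $\mathcal A$, and the differential of this action is given by commutators with an equivariant Lie algebra map $\mathfrak k\to\mathcal A$. Every $\mathcal A$-module is then a $\mathfrak k$-module. In this subsection modules need not carry an action of $K$.

A $\mathfrak k$-module is *$\mathcal Z(\mathfrak k)$-finite* if $\mathcal Z(\mathfrak k)$ acts on it locally finitely. By Kostant's theorem [Ko], this property is preserved by tensoring with finite-dimensional $K$-modules, and hence with all algebraic $K$-modules.

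**1.1.1. Lemma.**

(i) *The $\mathcal Z(\mathfrak k)$-finite vectors in an $\mathcal A$-module form an $\mathcal A$-submodule.*

(ii) *If $M$ is a $\mathcal Z(\mathfrak k)$-finite $\mathfrak k$-module, then all $\operatorname{Tor}_i^{\mathcal U(\mathfrak k)}(\mathcal A,M)$ are $\mathcal Z(\mathfrak k)$-finite.*

*Proof.* The action map $\mathcal A\otimes M\to M$ is a $\mathfrak k$-morphism for the adjoint action on $\mathcal A$. Together with Kostant's theorem this gives (i).

Call a $\mathcal U(\mathfrak k)$-bimodule $B$ algebraic if its adjoint action integrates to an algebraic action of $K$. Make $B\otimes\mathcal U(\mathfrak k)$ into a bimodule by right multiplication in the second factor and by
$$\xi(b\otimes u)=[\xi,b]\otimes u+b\otimes\xi u.$$
It is algebraic and free as a right module, and $b\otimes u\mapsto bu$ maps it onto $B$ with algebraic kernel. So $\mathcal A$ has a resolution by bimodules $B_i\otimes\mathcal U(\mathfrak k)$. The Tor groups are the homology of a complex of tensor product modules $B_i\otimes M$, and these are $\mathcal Z(\mathfrak k)$-finite. ∎

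We call a $\mathfrak k$-module $Q$ *negligible* if every maximal ideal of $\mathcal Z(\mathfrak k)$ contains an element which acts bijectively on $Q$.

**1.1.2. Proposition.** *Let $M$ and $Q$ be $\mathcal A$-modules, with $M$ being $\mathcal Z(\mathfrak k)$-finite and $Q$ negligible. Then $\operatorname{Ext}^i_{\mathcal A}(M,Q)=0$ for all $i$.*

*Proof.* As a $\mathfrak k$-module, $M$ is the direct sum of its primary components $M_{\mathfrak m}$, where $\mathfrak m$ runs over the maximal ideals of $\mathcal Z(\mathfrak k)$. If $z\in\mathfrak m$ is bijective on $Q$, then
$$\operatorname{Ext}^i_{\mathcal U(\mathfrak k)}(M_{\mathfrak m},Q)=\operatorname{Ext}^i_{\mathcal U(\mathfrak k)[z^{-1}]}(M_{\mathfrak m}[z^{-1}],Q)=0.$$
Hence the change of rings spectral sequence
$$E_2^{a,b}=\operatorname{Ext}^a_{\mathcal A}\bigl(\operatorname{Tor}_b^{\mathcal U(\mathfrak k)}(\mathcal A,M),Q\bigr)\Longrightarrow\operatorname{Ext}^{a+b}_{\mathcal U(\mathfrak k)}(M,Q)$$
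converges to zero.

We use induction on $i$, for all $M$ at once. By 1.1.1(ii) and the inductive assumption, $E_2^{a,b}=0$ for $a<i$. So no differential reaches $E^{i,0}$, and therefore $\operatorname{Ext}^i_{\mathcal A}(\mathcal A\otimes_{\mathcal U(\mathfrak k)}M,Q)=0$. The kernel $M'$ of the surjection $\mathcal A\otimes_{\mathcal U(\mathfrak k)}M\to M$ is $\mathcal Z(\mathfrak k)$-finite, so $\operatorname{Ext}^{i-1}_{\mathcal A}(M',Q)=0$. The long exact sequence now gives $\operatorname{Ext}^i_{\mathcal A}(M,Q)=0$. ∎

### 1.2. The variety $T\backslash K$

Put $Y=T\backslash K$. This is a smooth affine variety of dimension $n$, and $(D(Y),K)$ is a Harish-Chandra pair.

**1.2.1. Lemma.** *We have $H^i(Y,\mathbb C)=0$ for $i>n$. The space $H^n(Y,\mathbb C)$ is one-dimensional, and its mixed Hodge structure has weight $n+r$.*

*Proof.* The variety $Y$ is homotopy equivalent to the quotient of the maximal compact subgroups, which is a compact connected orientable manifold of dimension $n$. This gives the assertions about dimensions.

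By [De, 9.1.5], the cohomology of $K$ is an exterior algebra on $\operatorname{rank}K$ generators, and the weight of each generator exceeds its degree by one. So the top cohomology of $K$ has weight $\dim K+\operatorname{rank}K$. The same applies to $T$. The Leray spectral sequence of the principal $T$-bundle $K\to Y$ gives an isomorphism of Hodge structures $H^{\rm top}(K)\cong H^n(Y)\otimes H^{\rm top}(T)$, and the claim follows. ∎

Let $\Omega(Y)$ be the right $D(Y)$-module of regular $n$-forms on $Y$. It is free over $R(Y)$ on a $K$-invariant form. Passing to the de Rham class defines a nonzero $K$-invariant functional
$$\textstyle\int:\Omega(Y)\longrightarrow H^n(Y,\mathbb C)\cong\mathbb C.$$
Consider the pairing $(h,\alpha)\mapsto\int h\alpha$ between $R(Y)$ and $\Omega(Y)$. Its kernel in $R(Y)$ is a proper $K$-stable ideal, and hence is zero. Using the invariant form, we see that the other kernel is zero too. The isotypic components $R(Y)_\tau$ are finite-dimensional, so the pairing identifies $R(Y)_\tau$ with the dual of $\Omega(Y)_{\tau^*}$.

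For a vector space $N$ we define
$$\iota_N:R(Y)\otimes N\longrightarrow\operatorname{Hom}_{\mathbb C}(\Omega(Y),N),\qquad \iota_N(h\otimes v)(\alpha)=\Bigl(\textstyle\int h\alpha\Bigr)v.$$
This is a morphism of left $D(Y)$-modules, since $\int$ vanishes on exact forms.

**1.2.2. Lemma.** *The map $\iota_N$ is injective, and its cokernel $Q(N)$ is negligible.*

*Proof.* By the above, $\iota_N$ is the inclusion
$$\bigoplus_\tau R(Y)_\tau\otimes N\longrightarrow\prod_\tau R(Y)_\tau\otimes N.$$
Let $\mathfrak m$ be a maximal ideal of $\mathcal Z(\mathfrak k)$. Since $K$ is connected, $\mathfrak m$ annihilates at most one $\tau$. Let $S$ be the span of a finite set of generators of $\mathfrak m$. Each of the countably many other $\tau$ is annihilated only by a proper subspace of $S$. So some $z\in S$ acts by a nonzero scalar on all of them. This $z$ is bijective on the quotient of the product by the sum. ∎

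### 1.3. Equivariant Zuckerman functors

We recall what we need from [P]. An equivariant $(\mathcal A,K)$-complex is a complex with compatible actions $\pi$ of $\mathcal A$ and $\nu$ of $K$. It also has operators $i_\xi$, $\xi\in\mathfrak k$, of degree $-1$. These are $K$-equivariant, commute with $\mathcal A$, anticommute with each other, and satisfy
$$di_\xi+i_\xi d=\nu(\xi)-\pi(\xi).$$
Inverting quasiisomorphisms gives the equivariant derived category $D(\mathcal A,K)$, which has the usual truncation functors. A complex of $(\mathcal A,K)$-modules is an equivariant complex with $i_\xi=0$. We write $D(\mathfrak g,K)$ for $D(\mathcal U(\mathfrak g),K)$.

The forgetful functor $D(\mathcal A,K)\to D(\mathcal A,T)$ has a right adjoint $\Gamma^{eq}=\Gamma^{eq}_{K,T}$. It comes from a functor on complexes which preserves quasiisomorphisms [P, 3.1.5]. For an $(\mathcal A,T)$-module $V$ it is the relative Lie algebra cohomology complex
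$$\Gamma^{eq}(V)=\operatorname{Hom}_T\bigl({\textstyle\bigwedge^{\bullet}}(\mathfrak k/\mathfrak t),R(K)\otimes V\bigr).\tag{1}$$
Here $(\mathfrak k,T)$ acts on $R(K)\otimes V$ by the tensor product $\lambda$ of the left regular action and the given action on $V$. The group $K$ acts by right translations, and $a\in\mathcal A$ acts by $(aF)(k)=(k\cdot a)F(k)$.

We denote the cohomology modules of (1) by $\Gamma^p(V)$. If $\mathcal A$ is flat as a right $\mathcal U(\mathfrak k)$-module, as it is for $\mathcal A=\mathcal U(\mathfrak g)$, then $\Gamma^p(V)=R^p\Gamma_{K,T}(V)$ by [P, 3.3.2].

## 2. Direct images along $T\backslash K$

In this section $X$ is a smooth affine variety and $f:Y\times X\to X$ is the projection. The group $K$ acts only on the factor $Y$. A $\mathcal D$-module on $Y\times X$ is called $\mathcal Z(\mathfrak k)$-finite if it is so for the Harish-Chandra pair $(D(Y)\otimes D(X),K)$.

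### 2.1. Comparison of the two direct images

We use the standard functors on bounded derived categories of holonomic $\mathcal D$-modules [HTT]. For the projection $f$ we have
$$f_*F=\Omega(Y)\otimes^L_{D(Y)}F,\qquad f^!N=(R(Y)\otimes N)[n],$$
and $f_!$ is left adjoint to $f^!$. For a module $F$, the complex $f_*F$ is the de Rham complex along $Y$, placed in degrees $-n,\dots,0$.

Put $L=H^n(Y,\mathbb C)$. Projection to the top cohomology of $Y$ gives a natural morphism
$$\varepsilon_N:f_*(R(Y)\otimes N)\longrightarrow L\otimes N.$$
Let $u:F\to f^!f_!F=R(Y)\otimes f_!F[n]$ be the adjunction morphism. We define
$$c=\varepsilon_{f_!F[n]}\circ f_*(u):\ f_*F\longrightarrow L\otimes f_!F[n].$$

**2.1.1. Theorem.** *If $F$ is a $\mathcal Z(\mathfrak k)$-finite holonomic $\mathcal D$-module on $Y\times X$, then $c$ is an isomorphism.*

*Proof.* Identify $L$ with $\mathbb C$. By Yoneda's lemma it is enough to show that composition with $c$ is a bijection
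$$\operatorname{Hom}(f_!F[n],N)\longrightarrow\operatorname{Hom}(f_*F,N)$$
for every bounded holonomic complex $N$ on $X$.

By adjunction, morphisms $\varphi:f_!F[n]\to N$ correspond bijectively to morphisms $\varphi':F\to R(Y)\otimes N$. Naturality of $\varepsilon$ gives $\varphi\circ c=\varepsilon_N\circ f_*(\varphi')$.

Now we work in the derived categories of all modules over $\mathcal A=D(Y)\otimes D(X)$ and over $D(X)$. They contain the holonomic derived categories as full subcategories. There the functor $f_*$ is left adjoint to the exact functor $N\mapsto\operatorname{Hom}_{\mathbb C}(\Omega(Y),N)$. Under this adjunction $\varepsilon_N$ corresponds to $\iota_N$. So our map is identified with
$$\operatorname{Hom}(F,R(Y)\otimes N)\longrightarrow\operatorname{Hom}\bigl(F,\operatorname{Hom}_{\mathbb C}(\Omega(Y),N)\bigr),\qquad\varphi'\mapsto\iota_N\circ\varphi'.$$
By 1.2.2, the cone of $\iota_N$ is isomorphic to $Q(N)$, a bounded complex of negligible $\mathcal A$-modules. By 1.1.2, $\operatorname{Hom}(F,Q(N)[i])=0$ for all $i$. Hence the map is bijective. ∎

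### 2.2. Mixed twistor $\mathcal D$-modules

For a smooth quasiprojective variety $S$, let $\operatorname{MTM}(S)$ be Mochizuki's category of algebraic mixed twistor $\mathcal D$-modules. We restrict the KMS-spectrum to $\mathbb R\times\sqrt{-1}\,\mathbb R$, which is the condition under which these objects correspond to semisimple $\mathcal D$-modules in the pure case. We use the following facts. For (TM2) see [Mo1, Chapter 19], and for the others see [Mo2], especially Chapter 14.

**(TM1)** The category $\operatorname{MTM}(S)$ is abelian and has an exact faithful functor $\Xi$ to holonomic $\mathcal D$-modules. Every object has a finite increasing weight filtration $W$, and the functors $\operatorname{Gr}^W_i$ are exact.

**(TM2)** The pure objects of a given weight form a semisimple category, and $\Xi$ takes them to semisimple $\mathcal D$-modules. Every semisimple holonomic $\mathcal D$-module is isomorphic to $\Xi(\mathcal T)$ for a pure object $\mathcal T$ of weight $0$.

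**(TM3)** The functors $g_*$, $g_!$, $g^!$ and $\boxtimes$ lift to $D^b\operatorname{MTM}$, compatibly with $\Xi$. So do the adjunction between $g_!$ and $g^!$, the Künneth isomorphism, and smooth base change. On constant objects these operations give the weights of Hodge theory.

**(TM4)** If $\mathcal T$ is pure of weight $w$, then $H^j(g_*\mathcal T)$ has weights $\ge w+j$ and $H^j(g_!\mathcal T)$ has weights $\le w+j$. If $g$ is smooth and surjective of relative dimension $d$, then $g^![-d]$ is exact and faithful, and it lowers weights by $d$.

**(TM5)** The Hermitian adjoint $\mathcal T\mapsto\mathcal T^*$ is an exact contravariant autoequivalence. It changes the sign of weights, and $H^j(g_*\mathcal T)^*\cong H^{-j}(g_!\mathcal T^*)$. If $\mathcal T$ is pure of weight $w$, then $\mathcal T^*$ is isomorphic to the Tate twist $\mathcal T(w)$. In particular, $\Xi(\mathcal T^*)\cong\Xi(\mathcal T)$ for pure $\mathcal T$.

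A complex $C$ is *pure of weight $w$* if each $H^j(C)$ is pure of weight $w+j$. The following lemma is standard; we recall the argument of [Sa, 4.5].

**2.2.1. Lemma.** *A pure object of $D^b\operatorname{MTM}(S)$ is isomorphic to the direct sum of its shifted cohomology objects.*

*Proof.* Suppose that $A$ has weights $\le a$ and $B$ has weights $\ge b$. We claim that $\operatorname{Ext}^i(A,B)=0$ for $i\geq 1$ with $i>a-b$. For $i=1$ this follows from (TM1) and (TM2). For $i>1$, write a class as a Yoneda product of elements of $\operatorname{Ext}^{i-1}(A,C)$ and $\operatorname{Ext}^1(C,B)$. The second factor vanishes on $W_bC$, so we may replace $C$ by $C/W_bC$. Then the first factor vanishes by induction.

For a pure complex, the obstructions to splitting the successive truncations lie in the groups $\operatorname{Ext}^{j-k+1}(H^j,H^k)$ with $k<j$. These are zero by the claim. ∎

### 2.3. Weights

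Let $\mathcal T\in\operatorname{MTM}(Y\times X)$. Then $f^![-n]$ is the external product with the constant object on $Y$ of weight $-n$. By (TM3), the construction of $c$ therefore lifts to a morphism
$$c:f_*\mathcal T\longrightarrow L\otimes f_!\mathcal T[n],\qquad L=H^n(Y)(n).$$
By 1.2.1, $L$ is now a one-dimensional pure object of weight $(n+r)-2n=r-n$.

If $\Xi(\mathcal T)$ is $\mathcal Z(\mathfrak k)$-finite, then this morphism is an isomorphism, by 2.1.1 and the faithfulness and exactness of $\Xi$. So
$$H^j(f_*\mathcal T)\cong L\otimes H^{j+n}(f_!\mathcal T).\tag{2}$$
Suppose also that $\mathcal T$ is pure of weight $w$. By (TM4), the left side has weights $\ge w+j$. The right side has weights $\le(r-n)+(w+j+n)=w+j+r$. Hence we have proved

**2.3.1. Proposition.** *Let $\mathcal T$ be pure of weight $w$, with $\Xi(\mathcal T)$ being $\mathcal Z(\mathfrak k)$-finite. Then the weights of $H^j(f_*\mathcal T)$ lie between $w+j$ and $w+j+r$. In particular, if $r=0$, then $f_*\mathcal T$ is pure.* ∎

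**2.3.2. Theorem.** *Let $F$ be a semisimple $\mathcal Z(\mathfrak k)$-finite holonomic $\mathcal D$-module on $Y\times X$, and put $H^p=H^{p-n}(f_*F)$. Then each $H^p$ has a filtration*
$$0=W_{-1}\subset W_0\subset\dots\subset W_r=H^p$$
*with semisimple quotients $\operatorname{Gr}_iH^p=W_i/W_{i-1}$, and*
$$\operatorname{Gr}_iH^p\cong\operatorname{Gr}_{r-i}H^{n-p}.$$

*Proof.* By (TM2), $F=\Xi(\mathcal T)$ with $\mathcal T$ pure of weight $0$. Put $\mathcal P^p=H^{p-n}(f_*\mathcal T)$ and $W_i=\Xi(W_{p-n+i}\mathcal P^p)$. The first assertion follows from 2.3.1 and (TM2).

Since $\mathcal T^*\cong\mathcal T$, (TM5) and (2) give
$$(\mathcal P^p)^*\cong H^{n-p}(f_!\mathcal T)\cong L^{-1}\otimes\mathcal P^{n-p}.$$
Taking the graded piece of weight $n-p-i$, we get
$$(\operatorname{Gr}^W_{p-n+i}\mathcal P^p)^*\cong L^{-1}\otimes\operatorname{Gr}^W_{-p+r-i}\mathcal P^{n-p}.$$
We apply $\Xi$ and use the last statement of (TM5). ∎

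## 3. Decomposition of Zuckerman functors

### 3.1. $\mathcal D$-modules on affine $K$-varieties

Now let $X$ be a smooth affine variety with an action of $K$, so that $(D(X),K)$ is a Harish-Chandra pair. Let $M$ be an irreducible holonomic $\mathcal Z(\mathfrak k)$-finite $(D(X),T)$-module. Since $T$ is connected, $M$ is irreducible over $D(X)$.

We first identify (1) with a direct image, as in [MP]. The inverse image of $M$ under the action map $K\times X\to X$ is $R(K)\otimes M$. On it, $D(X)$ acts as in 1.3, and the vector fields generating left translations of $K$ act by $\lambda$. This inverse image is equivariant for left translations by $T$. It therefore descends to a $\mathcal D$-module
$$F=(R(K)\otimes M)^T$$
on $Y\times X$.

The automorphism $(k,x)\mapsto(k,kx)$ turns the action map into a projection. So $R(K)\otimes M$ is irreducible and holonomic, and hence so is $F$.

The elements of $\mathcal Z(\mathfrak k)$ act on $F$ as bi-invariant differential operators on $K$. These operators can be written in terms of the vector fields generating left translations, so they act through $\lambda(\mathcal Z(\mathfrak k))$. By Kostant's theorem this action on $R(K)\otimes M$ is locally finite. Thus $F$ is $\mathcal Z(\mathfrak k)$-finite in the sense of §2.

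Finally, the de Rham complex of $R(K)\otimes M$ along $K$ is the Lie algebra cohomology complex for $\lambda$. Its $T$-basic forms make up the de Rham complex of $F$ along $Y$, and they also make up the complex (1). So
$$\Gamma^{eq}(M)=f_*F[-n]\tag{3}$$
as complexes of $D(X)$-modules. Since $K$ is connected, every $D(X)$-submodule of a $(D(X),K)$-module is $K$-stable. From 2.3.2 we get

**3.1.1. Proposition.** *The $(D(X),K)$-modules $\Gamma^p(M)$ are holonomic. They have filtrations $0=W_{-1}\subset\dots\subset W_r=\Gamma^p(M)$ with semisimple quotients, and $\operatorname{Gr}_i\Gamma^p(M)\cong\operatorname{Gr}_{r-i}\Gamma^{n-p}(M)$.* ∎

### 3.2. Splitting in the equivariant derived category

We keep the notation of 3.1.

**3.2.1. Proposition.** *If $r=0$, then $\Gamma^{eq}(M)\cong\bigoplus_p\Gamma^p(M)[-p]$ in $D(D(X),K)$.*

*Proof.* We first assume that $X\to K\backslash X$ is a principal bundle. By descent, $(D(X),K)$-modules are $\mathcal D$-modules on $K\backslash X$, and likewise for $T$. The forgetful functor is the inverse image under the smooth morphism
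$$q:T\backslash X\longrightarrow K\backslash X.$$
Its derived right adjoint, the classical derived Zuckerman functor $R\Gamma_{K,T}$, is therefore $q_*[-n]$.

Lift $M$ to a pure object $\mathcal T$ on $T\backslash X$. The base change of $q$ along $X\to K\backslash X$ is $f:Y\times X\to X$, and the inverse image of $M$ on $Y\times X$ is $F$. By 2.3.1, smooth base change and (TM4), the complex $q_*\mathcal T$ is pure. By 2.2.1, $R\Gamma_{K,T}(M)$ is the direct sum of its shifted cohomology modules in the derived category of $(D(X),K)$-modules.

The action is free, so the moment map $T^*X\to\mathfrak k^*$ is smooth. Passing to associated graded algebras shows that $D(X)$ is flat over $\mathcal U(\mathfrak k)$. Hence $\Gamma^p=R^p\Gamma_{K,T}$, and this vanishes on injectives for $p>0$. If $M\to I^\bullet$ is an injective resolution, then both maps
$$\Gamma_{K,T}(I^\bullet)\longrightarrow\Gamma^{eq}(I^\bullet)\longleftarrow\Gamma^{eq}(M)$$
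are quasiisomorphisms of equivariant complexes. This proves the claim for principal bundles.

For general $X$, embed $K$ into $GL_m$ and choose $s$ with $2s\ge n$. Put $E=GL_{m+s}/GL_s$. This is a smooth affine variety and a principal $K$-bundle over its quotient. It is homotopy equivalent to a Stiefel manifold, so $H^i(E,\mathbb C)=0$ for $0<i\le n$. The module $R(E)\otimes M$ on $E\times X$ is irreducible, holonomic and $\mathcal Z(\mathfrak k)$-finite for the diagonal action. So the first case applies to it.

Let $K$ act on $R(E)\otimes M$ through the first factor only, and send a function $\phi:K\to R(E)\otimes M$ to the function $k\mapsto k^{-1}\phi(k)$. This removes the factor $R(E)$ from the action $\lambda$, and gives an isomorphism of equivariant complexes
$$\Gamma^{eq}(R(E)\otimes M)\cong R(E)\otimes\Gamma^{eq}(M).$$
Hence in $D(D(E\times X),K)$ we have
$$R(E)\otimes\Gamma^{eq}(M)\cong\bigoplus_pR(E)\otimes\Gamma^p(M)[-p].\tag{4}$$

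For an equivariant $(D(E\times X),K)$-complex $C$, consider its de Rham complex $\Omega^\bullet(E)\otimes_{R(E)}C$ along $E$. Define $i_\xi$ on it as the sum of the given operator and of contraction with the vector field of $\xi$ on $E$. By Cartan's formula this is an equivariant $(D(X),K)$-complex. The construction preserves quasiisomorphisms. Applying it to (4) we obtain
$$\Omega^\bullet(E)\otimes\Gamma^{eq}(M)\cong\bigoplus_p\Omega^\bullet(E)\otimes\Gamma^p(M)[-p].$$
On each side, the inclusion of constants into $\Omega^\bullet(E)$ gives a morphism of equivariant complexes which is an isomorphism on cohomology in degrees $\le n$. Truncating in degrees $\le n$ gives the assertion. ∎

### 3.3. The decomposition theorem

We now pass to $\mathfrak g$-modules. Let $G=\operatorname{Int}(\mathfrak g)$, and let $B=HN$ be a Borel subgroup. The group $K$ acts on $G$ by left translations. Left translations also give a map $\mathcal U(\mathfrak g)\to D(G)$, and right translations give a commuting action of $\mathfrak b$.

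For a character $\chi$ of $\mathfrak b$, let $\mathcal C_\chi$ be the category of $D(G)$-modules on which the action of $\mathfrak b$, twisted by $-\chi$, integrates to an algebraic action of $B$. This category is closed under subquotients. By descent, it is the category of quasicoherent modules over a sheaf of twisted differential operators on $G/B$. Sheaf cohomology corresponds to $H^i(B,-)$.

By the Beilinson-Bernstein theorem [BB], for a given infinitesimal character one can choose $\chi$ with the following properties.

- The functors $H^i(B,-)$ vanish on $\mathcal C_\chi$ for $i>0$.
- The functor $M\mapsto M^B$ takes irreducible modules to irreducible $\mathfrak g$-modules or to zero.
- Every irreducible $\mathfrak g$-module $V$ with the given infinitesimal character is $(V_G)^B$ for a unique irreducible $V_G\in\mathcal C_\chi$.

We call $V$ *holonomic* if $V_G$ is holonomic for such a $\chi$.

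**3.3.1. Theorem.** *Let $V$ be an irreducible holonomic $\mathcal Z(\mathfrak k)$-finite $(\mathfrak g,T)$-module.*

(i) *Each $R^p\Gamma_{K,T}(V)$ has finite length and has a filtration $0=W_{-1}\subset W_0\subset\dots\subset W_r=R^p\Gamma_{K,T}(V)$ with semisimple quotients.*

(ii) *For these filtrations, $\operatorname{Gr}_iR^p\Gamma_{K,T}(V)\cong\operatorname{Gr}_{r-i}R^{n-p}\Gamma_{K,T}(V)$.*

(iii) *If $\operatorname{rank}T=\operatorname{rank}K$, then $R^p\Gamma_{K,T}(V)$ is semisimple and isomorphic to $R^{n-p}\Gamma_{K,T}(V)$, and*
$$\Gamma^{eq}_{K,T}(V)\cong\bigoplus_pR^p\Gamma_{K,T}(V)[-p]\quad\text{in }D(\mathfrak g,K).$$

*Proof.* The module $M=V_G$ is a quotient of $D(G)\otimes_{\mathcal U(\mathfrak g)}V$. Since $T$ is connected, $M$ is a $(D(G),T)$-module. It is $\mathcal Z(\mathfrak k)$-finite by 1.1.1. So 3.1.1 and 3.2.1 apply to it, with $X=G$.

The vector fields from $\mathfrak b$ are $K$-invariant, so in formula (1) they act only on the factor $M$. It follows that $\Gamma^{eq}(M)$ is a complex in $\mathcal C_\chi$ and that
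$$\Gamma^{eq}(M)^B=\Gamma^{eq}(V).$$
Taking $B$-invariants is exact on $\mathcal C_\chi$, so $\Gamma^p(M)^B=R^p\Gamma_{K,T}(V)$. This functor also preserves semisimplicity and finite length. Thus (i), (ii) and the first assertion of (iii) follow from 3.1.1.

It remains to transport the splitting. The isomorphism of 3.2.1 need not be represented by complexes in $\mathcal C_\chi$, so we extend the functor of $B$-invariants. For an equivariant $(D(G),K)$-complex $C$, form the total $\mathfrak n$-cohomology complex of $C$. The algebra $\mathcal U(\mathfrak h)$ acts on it, commuting with the differential, with $\mathfrak g$ and $K$, and with the $i_\xi$. Let $\Phi(C)$ be its localization at the maximal ideal defined by $\chi$. This construction preserves quasiisomorphisms, and so gives a functor
$$\Phi:D(D(G),K)\longrightarrow D(\mathfrak g,K).$$

For a module $M'$ in $\mathcal C_\chi$, the space $H^i(\mathfrak n,M')$ is a direct sum of $\mathfrak h$-weight spaces, and the one of weight $\chi$ is $H^i(B,M')$. So $\Phi(M')$ has cohomology only in degree zero, where it is $(M')^B$. Hence $C^B\to\Phi(C)$ is a quasiisomorphism for every bounded equivariant complex $C$ with terms in $\mathcal C_\chi$. Applying $\Phi$ to the isomorphism of 3.2.1 finishes the proof. ∎

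The symmetry in (iii) cannot in general be given by a Lefschetz operator. For $T=SO(4)$ and $K=SO(5)$, for instance, $H^2(Y,\mathbb C)=0$.

For reductive groups, Hom spaces between modules in the equivariant derived category are the usual Ext groups [BL]. So (iii) and the adjointness of $\Gamma^{eq}_{K,T}$ show that the Frobenius reciprocity spectral sequence degenerates:

**3.3.2. Corollary.** *Let $V$ be as in 3.3.1, and assume $r=0$. Then for every $(\mathfrak g,K)$-module $U$,*
$$\operatorname{Ext}^i_{(\mathfrak g,T)}(U,V)\cong\bigoplus_p\operatorname{Ext}^{i-p}_{(\mathfrak g,K)}\bigl(U,R^p\Gamma_{K,T}(V)\bigr).\qquad∎$$

Let $\tau$ be an irreducible $K$-module. By (1) we have
$$\operatorname{Hom}_K(\tau,R^p\Gamma_{K,T}(V))=H^p(\mathfrak k,T;V\otimes\tau^*)$$
as $\mathcal U(\mathfrak g)^K$-modules. The exact functor $\operatorname{Hom}_K(\tau,-)$ takes irreducible $(\mathfrak g,K)$-modules to irreducible $\mathcal U(\mathfrak g)^K$-modules or to zero [LM]. This gives

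**3.3.3. Corollary.** *For $V$ as in 3.3.1, the $\mathcal U(\mathfrak g)^K$-module $H^p(\mathfrak k,T;V\otimes\tau^*)$ has Loewy length at most $r+1$. It is semisimple if $r=0$.* ∎

### 3.4. Admissible modules and transfer between real forms

Let $V$ be an irreducible admissible $(\mathfrak g,T)$-module, that is, one with finite-dimensional $T$-isotypic components. These components are preserved by $\mathcal Z(\mathfrak k)$, so $V$ is $\mathcal Z(\mathfrak k)$-finite. By Petukhov's theorem [Pe, Theorem 1], the localization of a finitely generated admissible module with an infinitesimal character is holonomic. So we have

**3.4.1. Theorem.** *The conclusions of 3.3.1, 3.3.2 and 3.3.3 hold for every irreducible admissible $(\mathfrak g,T)$-module. In particular, if $T$ and $K$ have the same rank, then all derived Zuckerman functors of such a module are semisimple.* ∎

Now consider two real forms of $\mathfrak g$ with commuting Cartan involutions. Let $K_1$ and $K_2$ be the fixed point groups of these involutions in the simply connected group with Lie algebra $\mathfrak g$. They are connected. Let $T$ be the identity component of $K_1\cap K_2$. The *transfers* of a $(\mathfrak g,K_1)$-module $V$ in the sense of [Wa] are the $(\mathfrak g,K_2)$-modules $R^p\Gamma_{K_2,T}(V)$.

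An irreducible $(\mathfrak g,K_1)$-module is holonomic, because $K_1$ has finitely many orbits on the flag variety. Suppose it is discretely decomposable over $\mathfrak k_2$, that is, it contains an irreducible $\mathfrak k_2$-submodule. That submodule has an infinitesimal character, so the whole module is $\mathcal Z(\mathfrak k_2)$-finite by 1.1.1(i). Therefore 3.3.1 gives

**3.4.2. Corollary.** *Let $V$ be an irreducible $(\mathfrak g,K_1)$-module which is $T$-admissible or discretely decomposable over $\mathfrak k_2$. Then its transfers have Loewy length at most $\operatorname{rank}K_2-\operatorname{rank}T+1$. They are completely reducible if $\operatorname{rank}T=\operatorname{rank}K_2$.* ∎

For example, the quaternionic discrete series are admissible for a root subgroup $SL(2)$ of $K_1$ [GW]. So 3.4.2 applies to them whenever $T$ contains this subgroup. For these modules a Borel subalgebra of $\mathfrak k_2$ does not in general act locally finitely, and the decomposition theorem for projective morphisms does not apply.

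By (1), the annihilator of $V$ annihilates all its transfers. Hence, in the equal rank case of 3.4.2, the transfers are unitarizable as soon as all irreducible $(\mathfrak g,K_2)$-modules killed by this ideal are unitarizable. By [ABV, Chapter 27] and [AIMV], this holds for the special unipotent ideals attached to even nilpotent orbits of the dual Lie algebra.

### 3.5. Examples

Let $\mathcal B=G/B$, and let $S\subset\mathcal B$ be a smooth closed connected $T$-stable subvariety. Let $V$ be the space of global sections of the irreducible untwisted $\mathcal D$-module attached to $S$. Put
$$Z=\{(Tk,x)\in Y\times\mathcal B\mid kx\in S\}.$$
By (3) and the Riemann-Hilbert correspondence, the modules $R^p\Gamma_{K,T}(V)$ correspond, up to a shift in degree, to the perverse cohomology sheaves of the direct image of $\mathbb C_Z$ on $\mathcal B$.

**3.5.1. Example.** The assumption of $\mathcal Z(\mathfrak k)$-finiteness cannot be omitted. Let $\mathfrak g=\mathfrak{sl}_2\times\mathfrak{sl}_2$, let $K$ be the diagonal $SL_2$, and let $T$ be its diagonal torus. Then $r=0$. For $S=\{(0,\infty)\}$, the map $Z\to\mathbb P^1\times\mathbb P^1$ is the inclusion of the complement of the diagonal. So $R^2\Gamma_{K,T}(V)$ is a reducible indecomposable principal series module.

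**3.5.2. Example.** The bound $r+1$ is attained. Let $\mathfrak g=(\mathfrak{sl}_2)^3$, and let $K=SL_2\times SL_2$ correspond to the first two factors. Let $T$ consist of the pairs $(t,t)$ with $t$ diagonal. Then $r=1$. Let $S\subset(\mathbb P^1)^3$ be the smooth surface which is the closure of $\{(u,v,y)\mid u=yv\}$. The module $V$ has an infinitesimal character and $\mathfrak k$ is an ideal of $\mathfrak g$, so $V$ is $\mathcal Z(\mathfrak k)$-finite.

By $K$-equivariance it is enough to study the direct image along $g:Z_0\to\mathbb P^1$, where
$$Z_0=\{(Tk,y)\mid(kx_0,y)\in S\}$$
for a base point $x_0\in\mathbb P^1\times\mathbb P^1$. We choose $x_0$ so that $kx_0$ is given by the first columns $a$ and $b$ of the two matrices in $k$. The natural $T$-bundle over $Z_0$ then maps, with affine spaces as fibers, to
$$\widetilde S=\{(a,b,y)\in(\mathbb C^2\setminus0)^2\times\mathbb P^1\mid([a],[b],y)\in S\}.$$
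This is a principal $(\mathbb C^\times)^2$-bundle over $S$.

Over a small disc around $y=0$, the surface $S$ retracts to a union of two lines meeting at a point. The two Chern classes of $\widetilde S$ are linearly independent on this union. So the part of $\widetilde S$ over the disc has no first cohomology. Pull-back to a $T$-bundle is injective on $H^1$, and therefore the stalk of $R^1g_*\mathbb C$ at $0$ vanishes.

For $y\in\mathbb C^\times$ we have $(a_0,a_1)=\sigma\cdot(yb_0,b_1)$, where $\sigma$ is an invertible $T$-invariant function. The form $d\sigma/\sigma$ gives a nowhere vanishing section of $R^1g_*\mathbb C$ over $\mathbb C^\times$.

Let $P$ be the second perverse cohomology sheaf of $Rg_*\mathbb C$. Then $\mathcal H^{-1}(P)$ is the quotient of $R^1g_*\mathbb C$ by its sections with finite support. If $P$ were semisimple, the stalk of $\mathcal H^{-1}(P)$ at $0$ would be the space of local monodromy invariants, which we have just seen to be nonzero. So $P$ is not semisimple, and some $R^p\Gamma_{K,T}(V)$ has Loewy length $2$.

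Now take the external product of $r$ copies of this example. The difference of the ranks is $r$. By the Künneth formula, one of the derived Zuckerman functors has as a direct summand the external product of $r$ modules of Loewy length $2$. This product has Loewy length $r+1$.

The module in 3.5.2 is not admissible, and we do not know whether the bound can be improved for admissible modules when $r>0$. We also note that the splitting in 3.3.1(iii) is proved in $D(\mathfrak g,K)$. We make no claim about the equivariant derived category with a fixed infinitesimal character.
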